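# Infill Limits of Spatial Product Partition Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spatial product partition model induces correlation through the probability that two locations share a cluster. Page and Quintana expressed the marginal correlation in terms of this probability and evaluated it for two locations. We study it as locations fill a convex planar region. For all four of their cohesion functions, and all tuning parameters outside one trivial case, the induced correlation vanishes. For the centroid cohesion we find its leading term, a Matérn function of smoothness 2 with range of order $1/\log\log n$, and show that the number of clusters is asymptotic to $2n/(\log n\,\log\log n)$. We also determine which cohesions are coherent across sets of locations, and give a cohesion whose correlation has a prescribed nonzero limit.

## 1 Introduction

A spatial model is usually judged first by its correlation function. In the spatial product partition model (sPPM) of Page and Quintana (2016), hereafter PQ, that function is inherited from a prior on partitions. Their Propositions 3.1–3.3 write the correlation of two responses in terms of co-clustering probabilities. In the simplest case,
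$$\operatorname{corr}(y_i,y_j)=\frac{\tau^2}{\tau^2+\sigma^2}\,p_{ij},\qquad p_{ij}=\Pr(c_i=c_j).$$
PQ evaluate $p_{ij}$ for $n=2$ locations and use simulation for larger $n$. They leave open how the number of clusters grows. Since $p_{ij}$ depends on all $n$ locations, the two-point formula need not describe a large design.

We show that it does not. Under each of the four cohesions of PQ, the largest cluster holds a vanishing fraction of the locations. The correlation between any given site and all but $o(n)$ of the others therefore disappears. This happens even when the cohesion only bounds the diameter of a cluster.

The sPPM builds on Hartigan (1990) and on the covariate dependent models of Müller, Quintana and Rosner (2011). We know of no earlier infill theory for its prior, and the review of Grazian (2023) reports only PQ's experiments on its number of clusters. The closest results concern Dirichlet process (DP) mixtures, because the third cohesion turns the sPPM into the posterior of such a mixture given the locations. Miller and Harrison (2014) proved inconsistency for the number of components. Yang et al. (2019) bounded ratios of posterior probabilities by splitting clusters, a device we also use. Rajkowski (2019) studied the modal partition. Ascolani (2026) proved that, for data from a finite location mixture and a large enough DP mass, there are order $\log n$ clusters and a fixed number of them hold nearly all the data. Both conclusions fail in our setting.

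Sublinear cluster sizes are known as microclustering, a property that Di Benedetto, Caron and Teh (2021) obtain by design. Here it is a side effect of the spatial penalty. Our coherence result parallels the characterization of marginally invariant distance dependent Chinese restaurant processes by Blei and Frazier (2011). The proofs also borrow the method of types and the rate–distortion viewpoint (Cover and Thomas 2006), combinatorial switching, and the double counting of Kővári, Sós and Turán (1954).

Section 2 fixes the model and the designs. Section 3 states the results and Section 4 applies them to regular grids. Section 5 lists what remains open. Proofs are in the Appendix.

## 2 Preliminaries

### 2.1 Product Partition Models

Let $s_1,\dots,s_n\in\mathbb R^2$ be distinct. For a partition $\rho=\{S_1,\dots,S_{k_n}\}$ of $\{1,\dots,n\}$, write $c_i=h$ when $i\in S_h$. The sPPM with cohesion $C\ge0$ is
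$$\Pr(\rho)\propto w(\rho)=\prod_h C(S_h),$$
where $C(S)$ depends on the locations in $S$. The choice $C(S)=M\Gamma(|S|)$ gives the DP partition with mass $M$, for which $p_{ij}=1/(1+M)$ and $k_n\sim M\log n$.

### 2.2 Spatial Designs

Let $\Omega\subset\mathbb R^2$ be compact and convex with nonempty interior. Let $\mu$ be a probability measure on $\Omega$ with a continuous, strictly positive density $f$. The locations lie in $\Omega$, may depend on $n$, and have empirical measure $\mu_n$.

**Definition 2.1.** The design is *regular* if, for some $\gamma\in(0,1/3]$ and all large $n$,
$$\sup_{A\text{ convex}}|\mu_n(A)-\mu(A)|\le n^{-\gamma},\tag{D1}$$
$$\sum_{i\ne j}\|s_i-s_j\|^{-1}=O(n^2).\tag{D2}$$

Square grids are regular. Independent samples from $f$ are regular almost surely. For (D2), use the strong law for U-statistics. For (D1), bracket each convex set between unions of squares of side $n^{-1/4}$. There are $\exp\{O(n^{1/4}\log n)\}$ brackets, so Hoeffding's inequality gives $\gamma=1/5$.

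From now on the design is regular, all tuning parameters are fixed, and
$$L=\log n,\qquad \ell=\log\log n.$$
Probabilities refer to the sPPM given the locations.

## 3 Methodological Development

### 3.1 Cohesion Functions

Let $\bar s$ be the centroid of $S$ and $D(S)=\sum_{i\in S}\|s_i-\bar s\|$. Put $g(S)=1$ for singletons. Otherwise put $g(S)=\Gamma(\alpha D(S))$ if $D(S)\ge1$ and $g(S)=D(S)$ if $D(S)<1$. For $\xi=(u,V)$ let $\mathcal L_S(\xi)=\prod_{i\in S}N(s_i\mid u,V)$. Let $\pi$ be a proper Normal-Inverse-Wishart law whose mean parameter is either fixed or equal to $\bar s$. The cohesions of PQ are
$$C_1(S)=\frac{M\Gamma(|S|)}{g(S)},\qquad C_2(S)=M\Gamma(|S|)\,\mathbb I[\operatorname{diam}S\le a],$$
$$C_3(S)=M\Gamma(|S|)\int\mathcal L_S\,d\pi,\qquad C_4(S)=M\Gamma(|S|)\frac{\int\mathcal L_S^2\,d\pi}{\int\mathcal L_S\,d\pi},$$
with $M,\alpha,a>0$.

Call a cohesion *coherent* if, for every finite set of locations, deleting one location from the random partition gives the sPPM on the remaining ones. For such a cohesion the two-point formula would hold for every $n$.

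**Proposition 3.1.** *A cohesion that is positive on singletons is coherent if and only if $\Omega$ can be divided into fixed sets such that the sPPM consists of independent DP partitions, one on each set, each with its own mass.*

**Remark 3.1.** Coherence thus excludes any gradual decay of $p_{ij}$ with distance. The coherence that PQ discuss for $C_3$ is a different property, in which the added location is integrated out.

### 3.2 Cluster Assignment Probabilities

Let $\mathcal M(u)=u^2\mathrm K_2(u)/2$ be the Matérn correlation of smoothness 2, where $\mathrm K_2$ is the modified Bessel function. Define
$$m_n=\frac{L\ell}{2},\qquad \hat p_{ij}=\frac{\alpha^2L\ell^3}{16\pi\,n f(s_j)}\,\mathcal M\big(\alpha\ell\,\|s_i-s_j\|\big).$$

**Proposition 3.2.** *Under $C_1$, for all $M,\alpha>0$:*

*(a) In probability, $k_nm_n/n\to1$ and $n^{-1}\sum_h\big||S_h|-m_n\big|\to0$. For some constant $K$, $\Pr(\max_h|S_h|>Km_n)=O(n^{-2})$.*

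*(b) $\max_{i\ne j}\|s_i-s_j\|\,p_{ij}=O(L\ell^3/n)$.*

*(c) $\sum_{i\ne j}|p_{ij}-\hat p_{ij}|=o(nm_n)$, while $\sum_{i\ne j}\hat p_{ij}\sim nm_n$.*

The leading term for $k_n$ involves none of $M$, $\alpha$ and $f$.

**Proposition 3.3.** *Under $C_2$ with $a<\operatorname{diam}\Omega$,*
$$\Pr\big(\max_h|S_h|\ge n^{1-\gamma/100}\big)=O(n^{-2}).$$

If $a\ge\operatorname{diam}\Omega$, the constraint is void and $p_{ij}=1/(1+M)$. So the proposition covers every value of $a$ for which the model is spatial.

**Proposition 3.4.** *Under $C_3$ or $C_4$ there is a constant $K$, depending only on $\Omega$, $f$ and $\gamma$, such that for large $n$, with probability at least $1-e^{-\sqrt n}$,*
$$\max_h|S_h|\le \frac{Kn}{\log n}\qquad\text{and}\qquad k_n\ge\frac{(\log n)^2}{K}.$$

**Remark 3.2.** In PQ's simulations, $k_n$ grows more slowly under $C_3$ than under the DP. Proposition 3.4 shows that this ordering eventually reverses, for every $M$.

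### 3.3 Spatial Structure via the Likelihood and Prior

#### 3.3.1 Correlations Under the Four Cohesions

Propositions 3.1 and 3.2 of PQ concern the model
$$y_i=x_i'\beta^*_{c_i}+\theta_i+\epsilon_i.$$
Here the $\beta_h^*$ are independent Gaussian vectors with common mean and covariance $T$, $\theta$ is a centered Gaussian process with covariance $\lambda^2H$, and the $\epsilon_i$ are independent $N(0,\sigma^2)$. These components and $\rho$ are mutually independent, and $\lambda=0$ is allowed. With $v_i=\operatorname{var}(y_i)=x_i'Tx_i+\lambda^2+\sigma^2$, they show that for $i\ne j$
$$\operatorname{corr}(y_i,y_j)=r^0_{ij}+\frac{x_i'Tx_j}{\sqrt{v_iv_j}}\,p_{ij},\qquad r_{ij}^0=\frac{\lambda^2H_{ij}}{\sqrt{v_iv_j}}.\tag{3.1}$$
Their Proposition 3.3 has a single $\beta$ and an independent process $\theta$ in each cluster. For that model we take the process variances to be bounded and set $r^0_{ij}=x_i'Tx_j/\sqrt{v_iv_j}$, with $v_i=\operatorname{var}(y_i)$. In all three models, $\operatorname{corr}(y_i,y_j)-r^0_{ij}$ is the part of the correlation due to co-clustering.

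**Theorem 3.5.** *In each of the three models,*
$$\max_i\frac1n\sum_{j\ne i}\big|\operatorname{corr}(y_i,y_j)-r^0_{ij}\big|=
\begin{cases}O(L\ell/n)&\text{under }C_1,\\ O(n^{-\gamma/100})&\text{under }C_2,\ a<\operatorname{diam}\Omega,\\ O(1/L)&\text{under }C_3,\ C_4.\end{cases}$$
*If the locations are independent draws from $f$, then in all these cases $\operatorname{corr}(y_i,y_j)-r^0_{ij}\to0$ in probability for each fixed pair $i\neq j$.*

*Under $C_1$, with $x_i=1$ and $T=\tau^2>0$ in (3.1), the first rate is attained and*
$$\sum_{i\ne j}\Big|\operatorname{corr}(y_i,y_j)-r^0_{ij}-\frac{\tau^2\,\hat p_{ij}}{\tau^2+\lambda^2+\sigma^2}\Big|=o\Big(\sum_{i\ne j}\hat p_{ij}\Big).$$

In (3.1), the variance of the cluster effects therefore ends up in the nugget.

#### 3.3.2 A Cohesion with Persistent Correlation

The product form itself does not force the correlation to vanish. Let $r_1,\dots,r_B$ be positive, continuous, linearly independent functions on $\Omega$ that sum to one. Put $\pi_b=\int r_b\,d\mu$ and
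$$C_5(S)=M\Gamma(|S|)\sum_{b=1}^B\prod_{i\in S}\frac{r_b(s_i)}{\pi_b}.$$

**Proposition 3.6.** *Under $C_5$,*
$$\max_{i\ne j}\Big|p_{ij}-\frac1{1+M}\sum_br_b(s_i)r_b(s_j)\Big|\to0.$$

## 4 Examples

Square grids standardized to mean zero and unit variance form a regular design with $\Omega=[-\sqrt3,\sqrt3]^2$ and $f=1/12$. Under $C_1$,
$$\hat p_{ij}=\frac{3\alpha^2L\ell^3}{4\pi n}\,\mathcal M(\alpha\ell\|s_i-s_j\|).$$
Proposition 3.2(b) gives $\max_{i\ne j}p_{ij}=O(L\ell^3/\sqrt n)$, so even adjacent sites decorrelate. For two isolated sites, in contrast, $p_{12}\to1$ as they approach each other. PQ's choice $a=1.77$ is below $\operatorname{diam}\Omega=2\sqrt6$, so Proposition 3.3 applies.

Convergence is slow, since it is governed by $\log\log n$. At $n=400$ we have $n/m_n\approx75$. For $C_1$ with $\alpha=1$, PQ report averages of 31.03 clusters at $M=1$ and 85.77 at $M=10$. The tuning parameters still matter at such sizes.

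## 5 Conclusions

None of the four cohesions retains its correlation under infill. Dependence that should survive dense sampling must come from the likelihood or from a different cohesion, such as $C_5$. These statements concern the prior, and informative responses may still produce large posterior clusters.

For $C_1$ we have the exact leading term. For $C_2$, $C_3$ and $C_4$ we do not claim that the rates are sharp. For those three cohesions on deterministic designs, we control every row average of the correlation matrix but not every entry. Both questions remain open.

## Appendix

### A.1 Conventions and a Switching Bound

Throughout, $n$ is large, $K$ is a constant that may change from line to line, and $\lesssim$ hides such a constant. Condition (D1) extends, up to a constant factor, to Boolean combinations of boundedly many convex sets. A disc of radius $r\le1$ centered in $\Omega$ has $\mu$-measure of order $r^2$.

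Let $Z(U)$ be the total weight of the partitions of $U$. Let $Z_J(U)$ be the total weight of those with at most $J$ blocks.

**Lemma A.1.** *(i) Suppose each $\rho$ in an event $E$ is assigned a list of partitions of total weight at least $Gw(\rho)$, and no partition occurs more than $N$ times in all the lists together. Then $\Pr(E)\le N/G$.*

*(ii) The probability that some cluster $S$ satisfies $Z_J(S)\ge GC(S)$ is at most $(n+1)^J/G$.*

*Proof.* For (i), sum over $E$. For (ii), list all ways of splitting one such cluster into at most $J$ blocks. The original partition is recovered by naming at most $J$ clusters to merge. ∎

### A.2 Proof of Proposition 3.1

Dividing $C(S)$ by $\prod_{x\in S}C(\{x\})$ does not change the model, so assume that singletons have cohesion one. Write $e_{xy}=C(\{x,y\})$.

Let $x\notin U$. Coherence at the partition of $U$ into singletons gives $Z(U\cup\{x\})/Z(U)=1+\sum_{y\in U}e_{xy}$. Coherence at the one-block partition then gives
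$$C(U\cup\{x\})=C(U)\sum_{y\in U}e_{xy}.$$
For three points, $e_{xy}(e_{xz}+e_{yz})$ is therefore symmetric in $x,y,z$. Hence $e_{xy}e_{xz}=e_{xy}e_{yz}=e_{xz}e_{yz}$, and if two of the three values are positive, all three are equal.

So "$x=y$ or $e_{xy}>0$" is an equivalence relation, and $e_{xy}$ is a constant $1/M_R$ on each class $R$. By induction, $C(S)=\Gamma(|S|)M_R^{1-|S|}$ for $S\subset R$, and $C(S)=0$ if $S$ meets two classes. This is the stated model. The converse is the usual consistency of DP partitions. ∎

### A.3 Proof of Proposition 3.2

Put $\omega=\alpha\ell$, $\delta=L^{-1/10}$ and $\chi(y)=y\log y-y+1\ge0$. Write $m_h=|S_h|$ and $D_h=D(S_h)$; the symbol $m_n$ keeps its earlier meaning. Moving one point a distance $u$ changes $D$ by at most $2u$. For a set of size $m$, Stirling's formula gives
$$\log C_1(S)=\log m!+L-\omega D-L\chi(\alpha D/L)+\mathbb I[m>1]\log^+(1/D)+O(\log(2+m)).\tag{A.1}$$

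Take a maximal $\delta$-separated set $x_1,\dots,x_B$ in $\Omega$, with Voronoi cells $Q_b\subset\Omega$. The cells are convex, $|Q_b|\asymp\delta^2$ and $B\asymp\delta^{-2}$. By (D1), cell $b$ holds $n_b=(1+o(1))nf(x_b)|Q_b|$ locations, uniformly in $b$.

For $v\in[0,\infty)^B$ put $|v|=\sum_b v_b$, $z(v)=\sum_b v_bx_b/|v|$ and
$$D(v)=\sum_bv_b\|x_b-z(v)\|,\qquad F(v)=\sum_bv_b\log\frac{|v||Q_b|}{v_b}-\omega D(v).$$
The function $F$ is continuous and homogeneous of degree one. Let $F^*$ be the supremum of $\sum_hF(v_h)$ over all finite real decompositions $\sum_hv_h=(n_b)$.

The *type* $v_h$ of $S_h$ is its vector of cell counts. It satisfies $|D_h-D(v_h)|\le2\delta m_h$. Define the nonnegative quantities
$$X(\rho)=\sum_hL\chi(\alpha D_h/L),\qquad Y(\rho)=F^*-\sum_hF(v_h).$$

**Step 1. The event $E_1=\{X+Y\le nL^{-1/20}\}$ has probability at least $1-n^{-2}$.**

Let $W=\prod_bn_b!\,|Q_b|^{-n_b}$. The number of ordered partitions with types $v_1,\dots,v_k$ is $N=\prod_bn_b!/\prod_{h,b}v_{hb}!$. The standard bounds on multinomial coefficients give
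$$\prod_h(m_h+1)^{-B}\le\frac{N\prod_hm_h!}{W\exp\sum_h\{F(v_h)+\omega D(v_h)\}}\le1.\tag{A.2}$$

*Upper bound.* We first average $\prod_{m_h>1}\max(1,1/D_h)$ over these $N$ partitions. Regard each type as a set of slots, filled uniformly at random within each cell, and mark two slots in each nonsingleton cluster. Then $D_h$ is at least the distance between the two marked locations.

Since $n_b(n_b-1)\cdots(n_b-r+1)\ge(n_b/e)^r$, a given filling of $2k'$ marked slots has probability at most $(e/\min_b n_b)^{2k'}$. By (D2), the average is at most $(K\delta^{-4})^k=e^{O(k\ell)}$.

Put $e_k=k\log(en/k)$. We have $kL-\log k!\le e_k$ and $\sum_h\log(2+m_h)\le2e_k$. There are at most $\binom{n+kB}{kB}\le e^{2Be_k}$ lists of types. So (A.1) and (A.2) give
$$\sum_{\rho:\,k_n=k}w(\rho)e^{X+Y}\le W\exp(F^*+2\omega\delta n+KBe_k).$$
Only $O(n/L)$ clusters can have $\alpha D_h\ge L/2$, and each other cluster adds at least $L\chi(1/2)$ to $X$. Thus $k\lesssim(n+X)/L$. Since $e_k\le k\ell+n/L$, it follows that $KBe_k\le\delta(n+X)$. Summing over $k$,
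$$\sum_\rho w(\rho)e^{(X+Y)/2}\le W\exp\{F^*+O(\omega\delta n)\}.\tag{A.3}$$

*Lower bound.* Choose a decomposition within 1 of $F^*$. By homogeneity and Carathéodory's theorem for cones, it may be taken to have at most $B+1$ parts. Cut each part $u$ into $\lceil\alpha D(u)/L+|u|/L^2\rceil$ equal pieces. There are $k\lesssim n/L$ pieces, each with mass at most $L^2$ and $\alpha D\le L$. Since $\chi(y)\le1-y$ on $[0,1]$, the sum of $L\chi(\alpha D/L)$ over the pieces is at most $(B+1)L+n/L$.

Round all entries up or down, preserving the totals $n_b$, and discard empty pieces. For each piece, this changes $D$ by $O(B)$ and $F$ by $O(B\ell)$. On $[0,KL^2]$, a change $\Delta$ in $D$ changes $L\chi(\alpha D/L)$ by $O(\ell(1+|\Delta|))$. So every partition with the rounded types has $X+Y=O(\omega\delta n)$.

By (A.1), (A.2) and $k!\le e^{kL}$,
$$\sum_\rho w(\rho)\ge W\exp\{F^*-O(\omega\delta n)\}.$$
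With (A.3), this gives $E\,e^{(X+Y)/2}\le e^{O(\omega\delta n)}$. Markov's inequality finishes the step.

**Step 2. Typical clusters.**

Let $q(x)=e^{-\|x\|}/(2\pi)$, and write $\psi_\omega(x)=\omega^2\psi(\omega x)$ for any function $\psi$. Let $f_v$ be the density equal to $v_b/(|v||Q_b|)$ on $Q_b$. Let $I(v)$ be its Kullback–Leibler divergence from $q_\omega(\cdot-z(v))$. Directly from the definitions,
$$F(v)=|v|\{\log(2\pi/\omega^2)-I(v)+O(\omega\delta)\}.\tag{A.4}$$

For $z\in\Omega$ set
$$v^z_b=\frac{n_b\,q_\omega(x_b-z)}{\int_\Omega q_\omega(x_b-z')\,dz'}.$$
These vectors integrate over $\Omega$ to $(n_b)$. By Carathéodory's theorem, $F^*\ge\int_\Omega F(v^z)\,dz$.

The denominators are bounded below, so $|v^z|\asymp n$ and $f_{v^z}\le Kq_\omega(\cdot-z)$. Hence $I(v^z)$ is uniformly bounded. For fixed interior $z$, the rescaled density $\omega^{-2}f_{v^z}(z+\cdot/\omega)$ tends to $q$ pointwise and is dominated by $Kq$. Thus $\omega\|z(v^z)-z\|\to0$ and $I(v^z)\to0$. Dominated convergence gives $F^*\ge n\log(2\pi/\omega^2)-o(n)$. By (A.4), uniformly on $E_1$,
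$$\sum_hm_hI(v_h)=o(n).\tag{A.5}$$

Under $q$, $\|x\|$ has the Gamma$(2,1)$ law. The variational inequality for relative entropy therefore gives, for $|t|\le1/2$,
$$t(\omega D_h/m_h-2)\le I(v_h)+2t^2+O(\omega\delta).$$
Using both signs and letting $t\to0$ slowly, we obtain
$$\sum_h|\omega D_h-2m_h|=o(n).\tag{A.6}$$

Next, $|y-1|\le1/\ell+K\ell\chi(y)$ for all $y\ge0$, so $\sum_h|\alpha D_h-L|\le k_nL/\ell+K\ell X$. By (A.6), $\alpha\sum_h D_h\sim2n/\ell$. It follows that $k_n\sim n/m_n$ and $\sum_h|\alpha D_h-L|=o(n/\ell)$. Using (A.6) again,
$$\sum_h|m_h-m_n|=o(n)\quad\text{uniformly on }E_1.\tag{A.7}$$

**Step 3. With probability at least $1-n^{-2}$, every $D_h$ is at most $AL$, where $A=12/\alpha$.**

Suppose $D=D(S)>AL$ and $|S|=m$. Split $S$ into $S'$ and $S''$ by fair coins. With $u_i=s_i-\bar s$,
$$D(S')\le\sum_{i\in S'}\|u_i\|+\Big\|\sum_{i\in S'}u_i\Big\|,$$
and likewise for $S''$. Also $\sum_{i\in S}u_i=0$ and $\sum_{i\in S}\|u_i\|^2\lesssim D$. By Chebyshev's inequality, at least $2^{m-2}$ unordered splits have both $D(S')$ and $D(S'')$ at most $D/2+K\sqrt D$. In particular both parts are nonempty.

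For these splits, Stirling's formula gives $g(S)/\{g(S')g(S'')\}\ge e^{\alpha D/2}\ge n^6$. Moreover $\Gamma(|S'|)\Gamma(|S''|)/\Gamma(m)\ge2^{-m}/n$. So $Z_2(S)\ge Mn^5C_1(S)/4$, and Lemma A.1(ii) applies.

**Step 4. On $E_1$, at most $n/\ell^3$ locations lie in clusters with $D_h<1$.**

Suppose there are $N>n/\ell^3$ such locations. For such a cluster, $D(v_h)\le1+2\delta m_h$. The divergence of $f_{v_h}$ from $q_{1/\delta}(\cdot-z(v_h))$ is nonnegative, which gives
$$F(v_h)\le m_h(2\log\delta+K)+1/\delta.$$
These clusters thus contribute at most $-N\ell/5+KN+k_n/\delta$ to $\sum_h F(v_h)$.

Pool their types, and cut the pooled vector according to which of $O(\omega^2)$ squares of side $1/\omega$ contains $x_b$. A piece of mass $m$ has $\omega D\lesssim m$ and entries at most $Kn|Q_b|$. So it has $F\ge m\log(m/n)-Km$. By Jensen's inequality, the pieces contribute at least
$$N\log\{N/(K\omega^2n)\}-KN\ge-KN\log\ell.$$
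Hence $Y\ge N\ell/6-k_n/\delta>nL^{-1/20}$, which contradicts $E_1$.

**Step 5. The largest cluster, and part (b).**

Let $E_2=E_1\cap\{\max_h D_h\le AL\}$. For $\rho\in E_2$, exchange the labels of $r\le L+1$ disjoint pairs of locations, each pair at distance at most $2/\ell$. Cluster sizes are unchanged, and the $D_h$ change by $O(r/\ell)$ in total. On $[1,KL]$, the derivative of $\log\Gamma(\alpha D)$ is $O(\ell)$. So, provided no singleton is involved, the weight is multiplied by at least
$$e^{-Kr}\prod_{h\text{ affected}}\min(1,D_h).\tag{A.8}$$

Fix a small $\eta>0$; the constants in the rest of this step do not depend on it. Suppose $\rho\in E_2$ has a cluster $S$ of size $m\ge2AL\ell/\eta$. At least half of $S$ lies within $\eta/\ell$ of its centroid, so $m\lesssim\eta^2n/\ell^2$. By Step 4, there are $\gtrsim n/\ell^2$ *targets*: locations outside $S$, within $1/\ell$ of its centroid, in clusters with $D_h\ge1$.

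Take $r=\lceil L\rceil$. Exchange an ordered $r$-tuple from the central half of $S$ with an ordered $r$-tuple of targets. There are at least $\{mn/(K\ell^2)\}^r$ choices. Since $1/D(S)=O(n^2)$ by (D2), each choice multiplies the weight by at least $e^{-Kr}$.

To undo an exchange, name the modified cluster ($n$ ways), the incoming tuple ($m^r$ ways) and the outgoing tuple. The outgoing points lie within $2\eta/\ell$ of the first of them, which leaves at most $n(K\eta^2n/\ell^2)^r$ ways. Apply Lemma A.1(i) for each $m$. The total probability is at most $n^3(K\eta^2)^r$, which is below $n^{-2}$ for small $\eta$.

Thus $E_3=E_2\cap\{\max_h m_h\le4Am_n/\eta\}$ has probability at least $1-3n^{-2}$. With Step 2, this proves (a).

For (b), let $\rho\in E_3$ have $c_i=c_j$. Exchange $j$ with any of the $\gtrsim n/\ell^2$ locations that lie within $1/\ell$ of $s_j$ and in other clusters with $D_h\ge1$. By (A.8), the weight is multiplied by a factor $\gtrsim\|s_i-s_j\|$. The exchange is undone by naming one of the $O(m_n)$ members of the cluster of $i$. Lemma A.1(i) gives
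$$p_{ij}\lesssim \frac{m_n\ell^2}{n\|s_i-s_j\|}+n^{-2}.$$

**Step 6. The Matérn limit.**

The Fourier transform of $q$ is $(1+\|\xi\|^2)^{-3/2}$. Hence $\kappa=q*q$ equals $\mathcal M(\|\cdot\|)/(8\pi)$, and
$$\hat p_{ij}=\frac{m_n\,\kappa_\omega(s_i-s_j)}{nf(s_j)}.$$
Take any sequence of partitions in $E_3$, extend $f$ by zero outside $\Omega$, and set
$$\Pi(x,y)=\frac1{nm_n}\sum_hm_h^2f_{v_h}(x)f_{v_h}(y),\qquad G=\sum_h\frac{m_h}n\,\delta_{z(v_h)}.$$
The histogram $\sum_h(m_h/n)f_{v_h}$ of the design tends to $f$ in $L^1$. By (A.5) and Pinsker's inequality, $G*q_\omega\to f$ in $L^1$. Using also (A.7) and $m_h\lesssim m_n$,
$$\Big\|\Pi-\int q_\omega(x-z)q_\omega(y-z)\,G(dz)\Big\|_1\to0.$$

We claim that $G*\psi_\omega\to f\int\psi$ in $L^1$ for every $\psi\in L^1(\mathbb R^2)$. This holds for translates of $q$, by continuity of translation in $L^1$. Their span is dense, by Wiener's theorem: the translates of an $L^1$ function with nowhere vanishing Fourier transform span a dense subspace. The error is at most $2\|\psi\|_1$ for every $\psi$, so the claim follows.

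Apply the claim to $\psi^u(x)=q(x)q(x+u)$, whose integral is $\kappa(u)$. Substituting $y=x+u/\omega$ and using dominated convergence,
$$\|\Pi-f(x)\kappa_\omega(y-x)\|_1\le o(1)+\int\|G*\psi^u_\omega-\kappa(u)f\|_1\,du\to0.$$
The convergence is uniform on $E_3$. Since $\|\Pi\|_1\le n$ always and $\Pr(E_3^c)\le3n^{-2}$, it also holds for $E\,\Pi$.

Let $\bar p_{ij}$ be the average of $p_{i'j'}$ over $i'$ in the cell of $i$ and $j'$ in the cell of $j$, with $p_{ii}=1$. Integrate the last limit over pairs of cells. Since $\log\kappa$ is 1-Lipschitz and $\omega\delta\to0$, we obtain
$$\sum_{i,j}|\bar p_{ij}-\hat p_{ij}|=o(nm_n),\qquad\sum_{i,j}\hat p_{ij}\sim nm_n.$$
The diagonal terms are negligible.

It remains to remove the averaging. Call a location *ordinary* if its cluster has $D_h\ge2$. On $E_3$, all but $o(n)$ locations are ordinary, by (A.6) and $\omega k_n=o(n)$. Exchanging two ordinary locations $j,j'$ of one cell multiplies the weight by $e^{O(\delta\ell)}=1+o(1)$. So, for $i\notin\{j,j'\}$,
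$$(p_{ij}-p_{ij'})^+\le o(1)\,p_{ij}+3n^{-2}+\Pr(E_3,\ c_i=c_j,\ j\text{ or }j'\text{ not ordinary}).$$
Sum over $i$, using the bound $O(m_n)$ on cluster sizes. Then average over $j'$ in the cell of $j$ and sum over $j$. The result is $o(nm_n)$, and the terms with $i\in\{j,j'\}$ add only $O(n)$.

By symmetry in $j$ and $j'$, the same bound holds for absolute values. Repeating the argument in the first index gives $\sum_{i,j}|p_{ij}-\bar p_{ij}|=o(nm_n)$. This proves (c). ∎

### A.4 Proof of Proposition 3.3

A small sample from a large cluster is compatible with many locations just outside that cluster. We show that detaching the sample together with some of these locations greatly increases the total weight.

Put $t=n^{-\gamma/2}$ and $\varepsilon=t^{1/50}$, so the discrepancy in (D1) is $t^2$. Let $S$ have diameter at most $a$ and size $m\ge\varepsilon n$. Let $A$ be its convex hull and $A^u$ the $u$-neighborhood of $A$. We identify indices with locations.

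**Step 1. Locations just outside $A$.**

By (D1), $|A|\gtrsim\varepsilon$. Some point of $\Omega$ is at distance at least $(\operatorname{diam}\Omega-a)/2$ from $A$, so $|\Omega\setminus A^t|\gtrsim1$.

The relative isoperimetric inequality says that a set $E\subset\Omega$ has perimeter $\gtrsim\min(|E|,|\Omega\setminus E|)^{1/2}$ in the interior of $\Omega$. Apply it to $A^u\cap\Omega$ and integrate over $0<u<t$. This gives $|\Omega\cap A^t\setminus A|\gtrsim t\sqrt\varepsilon$. By (D1) and the pigeonhole principle, there is a set $X$ of locations in $A^t\setminus A$ with
$$|X|\gtrsim nt\varepsilon,\qquad\operatorname{diam}X\le a/2.$$

For $x\in X$ let $W_x=\{y\in S:\|x-y\|>a\}$. All of $A$ lies within $a+t$ of $x$. So every point of $W_x$ is within $t$ of $\partial A$, and $|\bigcup_xW_x|\lesssim nt$.

Also, $W_x$ lies in the annulus $a<\|y-x\|\le a+t$. Suppose $u=\|x-x'\|\in[t^{2/3},a/2]$. On the intersection of the two annuli, the map $y\mapsto(\|y-x\|,\|y-x'\|)$ is at most two-to-one. Its Jacobian is the sine of the angle at $y$, which is $\gtrsim u$ by the law of cosines. The intersection therefore has area $\lesssim t^2/u$, and $|W_x\cap W_{x'}|\lesssim nt^{4/3}$.

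Each $x$ has only $O(nt^{4/3})$ locations closer than $t^{2/3}$. By the Cauchy–Schwarz inequality,
$$\Big(\sum_x|W_x|\Big)^2\le\Big|\bigcup_xW_x\Big|\sum_{x,x'}|W_x\cap W_{x'}|\lesssim nt\big(|X|\,n^2t^{7/3}+|X|^2nt^{4/3}\big).$$
Consequently,
$$\frac1{|X|}\sum_x\frac{|W_x|}m\lesssim t^{7/6}\varepsilon^{-3/2}=o(t^{1.1}).\tag{A.9}$$

**Step 2. Detaching a cluster.**

Put $j=\lceil t^{-1.1}\rceil$ and $r=\lceil t^{-1/20}\rceil$. At most $2nt^2$ points of $S$ lie on $\partial A$, and $j(nt^2+j)/m\to0$. So there are at least $m^j/(2\,j!)$ sets $T_0\subset S\cap\operatorname{int}A$ of size $j$.

By (A.9) and Markov's inequality, at least half of these sets are disjoint from $W_x$ for at least half of the $x\in X$. For such a $T_0$, let $T_1$ consist of any $r$ of those $x$. There are at least $\{|X|/(2r)\}^r$ choices, and $T_0\cup T_1$ has diameter at most $a$.

Deleting a location preserves the diameter constraint. Reinserting it multiplies the weight by $M$ or by the size of the cluster it joins. Hence $Z(U\cup\{x\})\le(n+M)Z(U)$ for all $U$ and $x\notin U$. It follows that
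$$\Pr(S\setminus T_0\in\rho,\ T_0\cup T_1\in\rho)\ge\Pr(S\in\rho)\,\frac{M\,(j-1)!\,j^r}{m^j(n+M)^r}.$$
Since $j|X|/(rn)\gtrsim t^{-0.03}$, the sum of the left side over $T_0$ and $T_1$ is at least
$$\Pr(S\in\rho)\,\frac M{4j}\Big(\frac{j|X|}{2r(n+M)}\Big)^r\ge\Pr(S\in\rho)\,\frac{Me^r}{4j}.$$

The ordered pair $(S\setminus T_0,\,T_0\cup T_1)$ determines $S$, $T_0$ and $T_1$. Indeed, the first set still has hull $A$, and the second meets $A$ exactly in $T_0$. A partition has at most $n^2$ ordered pairs of clusters. Summing over $S$ gives
$$\sum_{|S|\ge\varepsilon n}\Pr(S\in\rho)\le4jn^2e^{-r}/M=O(n^{-2}).\qquad∎$$

### A.5 Proof of Proposition 3.4

Put $\varepsilon=\min(\gamma/2,1/4000)$ and $J=\lceil\sqrt n\rceil$. Call $S$ *large* if $m=|S|\ge n^{1-\varepsilon}$. Let $N_S$ be the Gaussian density with the empirical mean $\bar s$ and empirical covariance $V$ of $S$.

For a unit vector $e$, three quarters of $S$ lies in a strip of width $4\sqrt{e'Ve}$. So (D1) shows that, for large $S$, the eigenvalues of $V$ lie between $n^{-2\varepsilon}/K$ and $K$.

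**Step 1. A large cluster is not fitted much better by a mixture.**

By the Cauchy–Schwarz inequality, $C_4\ge C_3$. Both cohesions therefore satisfy
$$M\Gamma(|S|)\int\mathcal L_S\,d\pi\le C(S)\le M\Gamma(|S|)\sup_\xi\mathcal L_S(\xi).$$
Call $\xi$ *admissible* if its mean has norm at most $n^{2\varepsilon}$ and its covariance has eigenvalues in $[n^{-3\varepsilon},n^\varepsilon]$. On the ball of radius $n^{-2}$ about an admissible $\xi$, $\log N(s\mid\cdot)$ varies by at most $1/n$ for $s\in\Omega$. The density of $\pi$ on that ball is at least $\exp(-Kn^{7\varepsilon})$. So, for every nonempty $S$,
$$C(S)\ge|S|!\,\mathcal L_S(\xi)\exp(-n^{1/10}).$$

Let $\psi$ be a mixture of at most $J$ admissible Gaussians, with weights $w_b$. Expand $\prod_{i\in S}\psi(s_i)$ over assignments of points to components. An assignment with counts $m_b$ satisfies $m!\prod_b w_b^{m_b}\le\prod_b m_b!$. Each partition arises from at most $J^J$ assignments, so
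$$m!\prod_{i\in S}\psi(s_i)\le J^J\exp(Jn^{1/10})\,Z_J(S).$$
Since $N_S$ maximizes the likelihood, $C(S)\le M\,m!\prod_{i\in S} N_S(s_i)$. By Lemma A.1(ii), with probability at least $1-e^{-\sqrt n}$, every large cluster satisfies
$$\sum_{i\in S}\log\frac{\psi(s_i)}{N_S(s_i)}<n^{3/4}\quad\text{for all such }\psi.\tag{A.10}$$
We work on this event. For a large cluster put $Q(s)=(s-\bar s)'V^{-1}(s-\bar s)$.

**Step 2. The ellipse $\mathcal E=\{Q\le L/200\}$ lies in $\Omega$.**

Suppose not. By separation, there is a unit vector $e$ such that, with $\varsigma^2=e'Ve$,
$$x:=e'(s-\bar s)\le R:=\varsigma\sqrt{L/200}\qquad\text{for all }s\in\Omega.$$
The density $N_S$ is the mixture, over $u\sim N(0,\varsigma^2/2)$, of the Gaussians
$$N\Big(\bar s+\frac{uVe}{\varsigma^2},\ V-\frac{Vee'V}{2\varsigma^2}\Big).$$
These are admissible for $|u|\le L$. Their densities depend on $u$ only through the factor $\exp\{-(x-u)^2/\varsigma^2\}$. Given $s$, the variable $u$ is $N(x/2,\varsigma^2/4)$.

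The event $u\notin[-L,4R]$ has probability $\eta=n^{-16/200+o(1)}$. Given any $s\in\Omega$, its probability is at most $n^{-24.5/200}+e^{-L^2/K}=o(\eta)$. Restricting $u$ to $[-L,4R]$ and renormalizing therefore multiplies the mixture density on $\Omega$ by at least $(1-o(\eta))/(1-\eta)\ge e^{\eta/2}$.

Rounding $u$ to $J$ equally spaced values changes the log density on $\Omega$ by $O(L^2n^{2\varepsilon}/J)=o(\eta)$. The resulting $\psi$ makes the sum in (A.10) at least $m\eta/4>n^{3/4}$, a contradiction.

**Step 3. Few points are outlying.**

Call $i\in S$ *outlying* if $Q(s_i)>L/800$. Let $p=n^{-1/4000}$ and $\psi=(1-p)N_S+pN(\bar s,2V)$. Then
$$\psi/N_S=1-p+(p/2)e^{Q/4}.$$
This ratio is at least $e^{-2p}$ everywhere and at least $e^2$ at outlying points. If $2pm$ or more points were outlying, the sum in (A.10) would be at least $2pm>n^{3/4}$. So fewer than $2pm$ points are outlying.

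**Step 4. Sizes and number of clusters.**

Let $d(s)$ be the distance from $s$ to $\partial\Omega$. The ellipse $\mathcal E\subset\Omega$ is symmetric about $\bar s$, so it lies in a strip of width $2d(\bar s)$. Hence $|\mathcal E|\lesssim d(\bar s)$.

The average of $Q$ over $S$ is 2. So at least half of $S$ lies in $\{Q\le4\}$, whose area is $800|\mathcal E|/L$. By (D1) and $m\gg n^{1-\gamma}$,
$$m\lesssim n\,d(\bar s)/L.\tag{A.11}$$
This proves the bound on the largest cluster.

Now put $\zeta=n^{-\varepsilon/2}$ and $\Sigma=\sum_i1/\{d(s_i)+\zeta\}$. By (D1), $\#\{i:d(s_i)\le u\}\gtrsim nu$ for $\zeta\le u\le1$. Integrating against $(u+\zeta)^{-2}du$ gives $\Sigma\gtrsim nL$.

We bound $\Sigma$ from above in three parts.

- A cluster that is not large contributes at most $n^{1-\varepsilon}/\zeta\le n/L$.
- The outlying points of all large clusters together contribute at most $2pn/\zeta=o(n)$.
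- Any other point of a large cluster is the midpoint of $\bar s$ and a point of $\mathcal E$. Since $d$ is concave on $\Omega$, it has $d(s_i)\ge d(\bar s)/2$. By (A.11), such points contribute $O(n/L)$ per cluster.

Thus $nL\lesssim k_nn/L+o(n)$, and $k_n\gtrsim L^2$. The tuning parameters affect only how large $n$ must be. ∎

### A.6 Proof of Theorem 3.5

In (3.1), the Cauchy–Schwarz inequality gives $|\operatorname{corr}(y_i,y_j)-r^0_{ij}|\le p_{ij}$. In the third model, $|\operatorname{cov}(\theta_i,\theta_j)|\lesssim p_{ij}$ and $v_i\ge\sigma^2$, so the same bound holds up to a constant. For every $i$,
$$\sum_jp_{ij}=E|S_{c_i}|\le E\max_h|S_h|.$$
Propositions 3.2(a), 3.3 and 3.4 now give the three rates.

For independent locations, the design is almost surely regular. By exchangeability, the expectation of $p_{12}$ over the design equals that of the average of the $p_{ij}$, $i\ne j$. This tends to zero by bounded convergence. The last assertion is (3.1) combined with Proposition 3.2(c). ∎

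### A.7 Proof of Proposition 3.6

Expand the sum in $C_5$, so that each cluster carries a mark $b$ that its members inherit. Given the marks $b_1,\dots,b_n$, the partition is a DP partition with mass $M$ within each mark class. If $n_b$ is the size of class $b$, the law of the marks is proportional to
$$\prod_b\Gamma(M+n_b)\prod_i\frac{r_{b_i}(s_i)}{\pi_{b_i}}.$$
This law can be generated in two stages. First draw a vector $u$ in the simplex with density proportional to $\prod_ig_u(s_i)$ relative to Dirichlet$(M,\dots,M)$, where $g_u=\sum_bu_br_b/\pi_b$. Then draw the marks independently, with probabilities $u_br_b(s_i)/\{\pi_bg_u(s_i)\}$.

Uniformly in $u$, $n^{-1}\sum_i\log g_u(s_i)\to\int\log g_u\,d\mu$. By Jensen's inequality the limit is at most zero, with equality only when $g_u\equiv1$. By linear independence this means $u=(\pi_b)$, so $u\to(\pi_b)$ in probability.

The probability that $i$ and $j$ share a mark is therefore $\sum_br_b(s_i)r_b(s_j)+o(1)$, uniformly in $i\ne j$. Given a shared mark, they share a cluster with probability $1/(1+M)$. ∎
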